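\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[letterpaper,margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\eps}{\epsilon}
\newcommand{\tp}{{\rm top}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The homology dichotomy for Fatou sets]{The homology dichotomy for Fatou sets of endomorphisms of $\mathbb{CP}^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

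\begin{abstract}
The Fatou set of a rational map of the sphere has first homology that is either trivial or infinitely generated. We study this dichotomy for endomorphisms of $\PP^k$. We prove it for all polynomial skew products of $\PP^2$, in the strong form previously known under Axiom A. We also show that the homology is infinitely generated whenever a periodic line meets the Julia set in a disconnected set.

For attracting basins in any dimension, the only possible exceptions to the dichotomy are finite groups. We show that an exception does occur: for some large $k$, there is a polynomial endomorphism of $\PP^k$ whose Fatou set is a single basin with first homology $\ZZ/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\PP^k\to\PP^k$ be a holomorphic endomorphism of degree $d\ge2$, with Fatou set $U(f)$ and Julia set $J(f)$. When $k=1$, the Julia set is connected or has infinitely many components. In terms of homology with integer coefficients, this says:
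\begin{equation}\tag{D}\label{D}
H_1(U(f))\text{ is either trivial or infinitely generated.}
\end{equation}
Seeking such a dichotomy in higher dimensions, Hruska and Roeder \cite{HR} introduced linking numbers with the Green's current and proved three criteria for infinite generation. Roeder \cite{R} then established \eqref{D} for Axiom A polynomial skew products. We remove the hyperbolicity assumptions from these results, and we show that \eqref{D} is false in general.

The first criterion, \cite[Theorem 1.1]{HR}, concerns attracting basins and asks for non-zero linking numbers arbitrarily close to $0$. A short transfer argument shows that one class of infinite order is already enough.

\begin{thm}\label{THM:BASIN}
Let $\Omega$ be a union of basins of attracting cycles of $f:\PP^k\to\PP^k$. If $H_1(\Omega)$ is finitely generated, then it is finite and is annihilated by a power of $d$.
\end{thm}

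The second criterion, \cite[Theorem 1.2]{HR}, concerns polynomial endomorphisms of $\PP^2$ whose restriction $f_\Pi$ to the line at infinity $\Pi$ is hyperbolic and has disconnected Julia set $J_\Pi$. In Section \ref{SEC:LINES} we prove the following extension.

\begin{thm}\label{THM:LINE}
Suppose that $f:\PP^k\to\PP^k$ has a periodic line $L$ with $J(f)\cap L$ disconnected. Then $H_1(U(f))$ is infinitely generated. In particular, this conclusion holds for every polynomial endomorphism of $\PP^2$ with $J_\Pi$ disconnected.
\end{thm}

The third criterion concerns polynomial skew products $f(z,w)=(p(z),q(z,w))$ that extend to $\PP^2$. Following Jonsson \cite{J}, call $f$ \emph{connected} if the base Julia set $J_p$ and the fiber Julia sets $J_z$, $z\in J_p$, are all connected. In Section \ref{SEC:SKEW} we prove:

\begin{thm}\label{THM:SKEW}
If a polynomial skew product is connected, then each of its Fatou components is homeomorphic to an open ball. Otherwise, some Fatou component has infinitely generated first homology.
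\end{thm}

The basin of $[0:1:0]$ is treated in \cite[Theorem 1.3]{HR}, and Theorem \ref{THM:SKEW} under Axiom A is the main result of \cite{R}. A connected skew product has connected second Julia set $J_2$ \cite[\S6]{J}, so the first part of \cite[Question 6.2]{HR} has a negative answer.

A remark in \cite[\S4]{R} proposes $(z^2-6,w^2+i)$ as a disconnected skew product whose Fatou set is a single ball, which would contradict Theorem \ref{THM:SKEW}. However, this map has a second superattracting fixed point, at $[1:0:0]$, so it has further Fatou components.

Our main result is that the finite groups in Theorem \ref{THM:BASIN} cannot be excluded, even when the basin is the whole Fatou set.

\begin{thm}\label{THM:EXAMPLE}
For some $k$ there is a polynomial endomorphism $f$ of $\PP^k$ whose Fatou set is the basin of one superattracting fixed point, such that one Fatou component has fundamental group $\ZZ/2$ and all the others are simply connected. Thus $H_1(U(f))\cong\ZZ/2$, and \eqref{D} fails.
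\end{thm}

The difficulty is that a component with non-trivial homology normally passes it on to infinitely many preimages. In Section \ref{SEC:MODEL} we find a simply connected branched cover, given by monic equations, of a variety with fundamental group $\ZZ/2$. In Section \ref{SEC:EXAMPLE} we arrange that every preimage of the exceptional component is modeled on this cover, and that no unwanted components appear. The resulting dimension is enormous. We do not decide whether \eqref{D} holds for all endomorphisms of $\PP^2$; see Section \ref{SEC:QUESTIONS}.

\section{The Green's current and linking numbers}

We recall what we need from \cite{DS} and \cite[\S\S2--4]{HR}. If $F$ is a homogeneous lift of $f$, then $G=\lim d^{-n}\log\|F^n\|$ is a continuous plurisubharmonic potential for the Green's current $T$. One has $\supp T=J(f)$ and $f^*T=dT$. If $\phi\circ f=\tilde f\circ\phi$ for endomorphisms $\phi,\tilde f$ of $\PP^k$, then $\phi$ pulls back the Green's current of $\tilde f$ to a multiple of $T$. Hence
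\begin{equation}\label{EQ:SEMI}
U(f)=\phi^{-1}(U(\tilde f)).
\end{equation}

If a cycle $\gamma\subset U(f)$ bounds a chain $\Gamma$ in $\PP^k$, its linking number is $lk(\gamma,T)=\langle\Gamma,T\rangle$ mod $1$. This defines a homomorphism $H_1(U(f))\to\RR/\ZZ$, with $lk(f_*\gamma,T)=d\cdot lk(\gamma,T)$. If $\Gamma$ is a region in a line $L$, then $\langle\Gamma,T\rangle$ is its mass for the measure $T|_L$. If $f(L)=L$, then $T|_L$ is the measure of maximal entropy of $f|_L$, which is mixing.

We use the maximum norm on $\CC^k$. A \emph{polynomial endomorphism} is a polynomial map $f$ of $\CC^k$ whose top-degree homogeneous part $f^\tp$ vanishes only at $0$; we identify it with its extension to $\PP^k$.

\section{Attracting basins and periodic lines}\label{SEC:LINES}

\begin{proof}[Proof of Theorem \ref{THM:BASIN}]
The map $f:\Omega\to\Omega$ is proper of degree $d^k$. Poincar\'e duality and the pull-back on compactly supported cohomology give a transfer $f^!$ on $H_1(\Omega)$ with $f_*f^!=d^k$. Every cycle is eventually mapped into disjoint small balls around the attracting points, so every class is killed by a power of $f_*$. If $H_1(\Omega)$ is finitely generated, then $f_*^n=0$ for some $n$. Multiplication by $d^{kn}$ equals $f_*^n(f^!)^n$, so it is zero.
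\end{proof}

\begin{lem}\label{LEM:SMALL}
Suppose that $f(L)=L$ and that $E=J(f)\cap L$ is disconnected. Then the linking numbers of cycles in $U(f)\cap L$ form an infinite subgroup of $\QQ/\ZZ$.
\end{lem}

\begin{proof}
Let $g=f|_L$ and $\mu=T|_L$. Every non-empty proper open and closed subset $A$ of $E$ is $\Gamma\cap E$ for a smoothly bounded region $\Gamma\subset L$ with $\partial\Gamma\subset U(f)$. Then $lk(\partial\Gamma,T)=\mu(A)$ mod $1$.

We claim that $\mu(A)>0$. Take affine coordinates $(\zeta,w)$ with $L=\{w=0\}$ and $\Gamma$ bounded, and let $G$ be a potential for $T$ in this chart. The mass $\langle\Gamma\times\{w\},T\rangle$ is constant for small $w$. If it is zero, then $G(\cdot,w)$ is harmonic on $\Gamma$, so it is the integral of its boundary values against harmonic measure. These boundary values are pluriharmonic in $w$. Thus the plurisubharmonic function $G$ has zero Laplacian near $\Gamma$, and so is pluriharmonic there. This contradicts $A\ne\emptyset$.

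Applying the claim also to $E\setminus A$, we get $0<\mu(A)<1$. Each $g^{-n}(A)$ is open and closed in $E$, and $\mu(A'\cap g^{-n}(A))\to\mu(A')\mu(A)$ for every Borel set $A'$. Repeated intersection gives open and closed sets of arbitrarily small positive measure. So there are infinitely many linking numbers.

Finally, let $\gamma$ be a loop in $U(f)\cap L\subset U(g)$. By Sullivan's theorem and the classification of periodic components \cite[\S16]{M}, some $g^n(\gamma)$ lies in a simply connected subset of $U(g)$ or in a Herman ring. In both cases $g_*^{n+m}\gamma=g_*^n\gamma$ in $H_1(U(g))$ for some $m\ge1$. So $lk(\gamma,T)=lk(\gamma,\mu)$ is killed by $d^{n+m}-d^n$.
\end{proof}

The next lemma is analogous to Lilov's theorem that Fatou components in a superattracting fiber of a skew product bulge \cite{Lil}.

\begin{lem}\label{LEM:BULGE}
For a polynomial endomorphism of $\PP^2$, we have $J(f)\cap\Pi=J_\Pi$.
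\end{lem}

\begin{proof}
Clearly $J_\Pi\subset J(f)$. Let $\pi:\PP^2\setminus\{0\}\to\Pi$ be the radial projection, and let $\delta(a)=\dist(a,J_\Pi)$. For large $\|x\|$,
\[
\dist(\pi f(x),f_\Pi\pi(x))\le C/\|x\|,
\]
where $\|x\|=\infty$ on $\Pi$. Components of the preimage under $f_\Pi$ of a disc of radius $r$ have diameter $O(r^{1/d})$. Hence $\delta(f_\Pi(a))\ge c\,\delta(a)^d$ for some $c>0$.

Put $K=(2/c)^{1/(d-1)}$. Given $a\in\Pi\setminus J_\Pi$, choose $\kappa\in(0,1)$ with $\delta(a)>K\kappa$. On a small neighborhood of $a$ in $\PP^2$ we have $\delta(\pi x)>K\kappa$, and $C/\|f^n(x)\|\le K\kappa^{d^{n+1}}$ for all $n\ge0$. Induction gives $\delta(\pi f^n(x))\ge K\kappa^{d^n}$. So the maps $\pi\circ f^n$ omit $J_\Pi$ on this neighborhood, and are normal by Montel's theorem. Since $f^n$ tends uniformly to $\Pi$ there, $a\in U(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:LINE}]
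Pass to an iterate fixing $L$. An infinite subgroup of $\QQ/\ZZ$ is not finitely generated, and by Lemma \ref{LEM:SMALL} the abelian group $H_1(U(f))$ has such a subquotient. The last assertion follows from Lemma \ref{LEM:BULGE}.
\end{proof}

\section{Application to polynomial skew products}\label{SEC:SKEW}

We normalize $p$ and $q$ to be monic of degree $d$ in $z$ and $w$ respectively. Let $B$ be the basin of $[0:1:0]$. We use two known results.
\begin{itemize}
\item If $J_z$ is disconnected for some $z\in J_p$, then $B$ is connected and $H_1(B)$ is infinitely generated. Otherwise $B$ is homeomorphic to an open ball \cite[Theorem 1.3 and \S5.2]{HR}.
\item In the second case, no critical point of a fiber map lies in $B$, over any $z\in\PP^1$, including $z=\infty$ \cite[Proposition 6.4]{J}.
\end{itemize}
As in \cite{HR,R}, we describe the other components by holomorphic motions. Here the motions come from B\"ottcher coordinates, so that no stable manifolds are needed.

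\begin{proof}[Proof of Theorem \ref{THM:SKEW}]
We may assume that $J_z$ is connected for all $z\in J_p$. Write the lift of $f$ as
\[
(X,W)\mapsto(\hat p(X),Q(X,W)),\qquad X\in\CC^2,
\]
where $\hat p$ lifts $p$ and $Q$ is monic in $W$. Let $\hat G_p$ be the Green's function of $\hat p$, and let $\mu_p$ be the equilibrium measure of $p$. Put $\mathcal K=\PP^2\setminus B$, and let $\pi:\mathcal K\to\PP^1$ be the projection to the base.

If $\hat G_p(X)=0$, then the orbit $X_n$ stays in a compact subset of $\CC^2\setminus\{0\}$. The point $[X:W]$ then lies in $\mathcal K$ exactly when $W_n$ is bounded; call this set of $W$'s $K_X$. It follows that $G=\hat G_p$ over $\mathcal K$, so $T=\pi^*\mu_p$ on $\inter\mathcal K$. Since $B$ is open and closed in $U(f)$,
\[
U(f)=B\sqcup\big(\inter\mathcal K\cap\pi^{-1}(U(p))\big).
\]
No fiber critical point escapes, so the B\"ottcher coordinate $\varphi_X(W)=\lim W_n^{1/d^n}$ maps $\CC\setminus K_X$ conformally onto $\CC\setminus\cD$. It satisfies $\varphi_{\lambda X}(\lambda W)=\lambda\varphi_X(W)$ for $|\lambda|=1$.

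Let $D$ be a component of $U(p)$, with universal cover $\tilde D\cong\DD$ and base point $z_0$. Since $\hat G_p$ is pluriharmonic over $D$, there is a holomorphic lift $X:\tilde D\to\CC^2$ with $\hat G_p\circ X=0$. Continuation along a loop $\gamma$ multiplies $X$ by $e^{\pm2\pi i\,lk(\gamma,\mu_p)}$, with a sign independent of $\gamma$.

The maps $\varphi_{X(z)}^{-1}\circ\varphi_{X(z_0)}$ form a holomorphic motion of $\CC\setminus K_{X(z_0)}$. By S\l odkowski's theorem \cite{S}, it extends to a motion of $\CC$. Therefore
\begin{equation}\label{EQ:PRODUCT}
\text{the pull-back of $\inter\mathcal K$ to $\tilde D$ is homeomorphic to }\tilde D\times\inter K_{X(z_0)}.
\end{equation}
The components of $\inter K_{X(z_0)}$ are topological discs, because $K_{X(z_0)}$ has connected complement. If $J_p$ is connected, then $D=\tilde D$ for every $D$, and all Fatou components of $f$ are balls.

Now suppose that $J_p$ is disconnected. Let $D$ be the basin of $z_0=\infty$, and take $X(z_0)=(1,0)$. Then $K_{X(z_0)}$ is the filled Julia set $K_\Pi$ of $f_\Pi$, and $\varphi=\varphi_{X(z_0)}$ is its usual B\"ottcher coordinate. Following the motion around $\gamma\in\pi_1(D)$ gives a homeomorphism $h_\gamma$ of $\CC$ with
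\[
\varphi\circ h_\gamma=e^{\mp2\pi i\,lk(\gamma,\mu_p)}\varphi\quad\text{on }\CC\setminus K_\Pi.
\]
The numbers $lk(\gamma,\mu_p)$ lie in $\ZZ[1/d]/\ZZ$, since $D$ is a basin. There are infinitely many of them, by Lemma \ref{LEM:SMALL} applied to $p$ and because the other components of $U(p)$ are discs. In particular, $\pi_1(D)$ is a free group of infinite rank.

We claim that $\inter K_\Pi\neq\emptyset$. For large $n$, the identity $f_\Pi^n\circ h_\gamma=f_\Pi^n$ holds outside $K_\Pi$. If $K_\Pi$ had no interior, it would hold everywhere. Then $h_\gamma$ would be holomorphic off a finite set, and hence affine. The maps $h_\gamma$ would be commuting rotations preserving $K_\Pi$, through a dense set of angles. So $K_\Pi$ would contain a circle, and hence a disc. This contradiction proves the claim.

Let $\Delta$ be a component of $\inter K_\Pi$. By \eqref{EQ:PRODUCT}, the Fatou component of $f$ containing $\Delta$ has fundamental group $H=\{\gamma:h_\gamma(\Delta)=\Delta\}$. If $lk(\gamma,\mu_p)=0$, then $h_\gamma$ is the identity on $J_\Pi\supset\partial\Delta$. Brouwer degree then gives $h_\gamma(\Delta)\supset\Delta$, so $\gamma\in H$.

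Thus $H$ contains the commutator subgroup of $\pi_1(D)$. By Schreier's theorem, a non-trivial finitely generated normal subgroup of a free group has finite index, which is impossible in infinite rank. So $H$ is free of infinite rank, and its abelianization is infinitely generated.
\end{proof}

\section{An algebraic model}\label{SEC:MODEL}

\begin{prop}\label{PROP:MODEL}
One can give the coordinates of $y\in\CC^{16}$ weights in $\{1,2,3,4\}$, give $u$ and $v$ weight $3$, and find weighted homogeneous polynomials $E(y)$, $\rho(y)$, $c(y)$, $\Theta(y,u,v)$ with the following properties.
\begin{enumerate}
\item[(a)] $E$ and $\rho$ have no common factor, $c$ has weight $6$, $\Theta$ has weight $12$, and $\Theta(0,u,v)=u^4+v^4$.
\item[(b)] $X=\{E=0,\ \rho=1\}\subset\CC^{16}$ is connected, and $\pi_1(X)\cong\ZZ/2$.
\item[(c)] $R=\{E=0,\ \rho=1,\ uv=c,\ \Theta=0\}\subset\CC^{18}$ is connected and simply connected.
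\end{enumerate}
In (b) and (c), the equations have independent differentials along their zero set.
\end{prop}

The idea is to split eight points on the conic $uv=c$ into two sets of four, which are exchanged by the generator of $\pi_1(X)$.

\begin{proof}
\emph{Step 1: two quartics.} For $\xi=(c_1,c_2,c_3,p_1,p_2,p_3,\tilde p_1,\tilde p_2,\tilde p_3)\in\CC^9$, put $c=c_1c_2c_3$ and
\begin{align*}
P(u)&=u^4+p_1u^3+c_3p_2u^2+c_2c_3^2p_3u+c_1c_2^2c_3^3,\\
\tilde P(u)&=u^4+\tilde p_1u^3+c_1\tilde p_2u^2+c_2c_1^2\tilde p_3u+c_3c_2^2c_1^3.
\end{align*}
These have weight $12$ if the $c_j$ have weight $2$, if $p_1,p_3,\tilde p_1,\tilde p_3$ have weight $3$, and if $p_2,\tilde p_2$ have weight $4$. They are exchanged by the involution $\iota$ that swaps $c_1$ with $c_3$ and $p$ with $\tilde p$.

The coefficient of $u^i$ is divisible by $c_j^{\,j-i}$ in $P$ and by $c_j^{\,4-j-i}$ in $\tilde P$, whenever these exponents are positive. Replacing each $u^{-i}$ by $(v/c)^i$ therefore turns $P\tilde P/u^4$ into a polynomial
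\[
\Theta=u^4+\dots+v^4
\]
whose coefficients are $\iota$-invariant polynomials in $\xi$.

Let $O_j=\{\xi:c_i\ne0\text{ for }i\ne j\}$ and $O=O_1\cup O_2\cup O_3$. Over $O_j$, the hypersurface $uv=c$ is smooth, and on it
\[
\Theta=F_j\tilde F_j,\qquad F_j=P(u)/u^j,\qquad\tilde F_j=\tilde P(u)/u^{4-j}.
\]
Both factors are regular there. Indeed, $F_j=u^{4-j}+\dots+(\text{unit})\,v^j$, and its constant term is a unit times $p_{4-j}$. Likewise the constant term of $\tilde F_j$ is a unit times $\tilde p_j$. So the equations $uv=c$, $F_j=0$ define a smooth variety $Z$, finite of degree $4$ over $O$. The zero set of $\Theta$ on $uv=c$ is $Z\cup\iota(Z)$.

\smallskip
\emph{Step 2: the resultant.} Put
\[
\rho=\Res(P,\tilde P)/(c_1^3c_2^4c_3^3).
\]
The product of the roots of $P$ is $c_1c_2^2c_3^3$. So on $O_j$, the function $\rho$ is a unit times the product of the values of $\tilde F_j$ at the four points of the fiber of $Z$. Since $\CC^9\setminus O$ has codimension two, $\rho$ is a polynomial. It is $\iota$-invariant and has weight $28$. For $\xi\in O$, it vanishes exactly when the fibers of $Z$ and $\iota(Z)$ meet.

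Moreover, $\rho$ vanishes outside $O$. To see this, put $c_1=c_2=\eps$ and keep the other coordinates generic. By Newton polygons, the roots of $P$ have orders $0,0,1,2$ in $\eps$, and those of $\tilde P$ have orders $0,1,2,2$. So the resultant has order at least $8$, while the denominator has order $7$. For $c_1=c_3=\eps$, both quartics have roots of orders $0,1,1,2$, and the two numbers are $10$ and $6$. The last case follows by applying $\iota$.

\smallskip
\emph{Step 3: $Y=Z\cap\{\rho\neq0\}$ has fundamental group $\ZZ$.} We have $Z=Z'\times\CC^3$, where the last factor has coordinate $\tilde p$. Solving for $p_{4-j}$ shows that $Z'$ is an affine bundle over the variety $\{uv=c_1c_2c_3\}$ with the points where two $c_j$ vanish removed.

This base is simply connected. Indeed, its open torus has coordinates $(u,c_1,c_2,c_3)$, and the meridians of the six divisors $\{c_j=v=0\}$ and $\{c_j=u=0\}$ generate the fundamental group of the torus. So $Z'$ is simply connected.

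Every fiber of $Y\to Z'$ is a non-empty Zariski open subset of $\CC^3$, because the constant term of $\tilde F_j$ can be chosen freely. Nori's lemma \cite[Lemma 1.5(C)]{N} says that, for a smooth morphism of smooth varieties with non-empty irreducible fibers, the sequence
\[
\pi_1(\text{general fiber})\to\pi_1(\text{total space})\to\pi_1(\text{base})\to1
\]
is exact. Our general fiber is the complement of the four planes $\tilde P(u_i)=0$, where the $u_i$ are the roots of $P$. Any three of these planes meet in exactly one point. The four have no common point, since $P\neq\tilde P$ when $c\ne0$ and $c_1^2\ne c_3^2$. The complement of planes in general position has abelian fundamental group \cite{Ha}. Hence $\pi_1(Y)$ is abelian.

It remains to compute $H_1(Y)$. On $Y\cap\{c\ne0\}$, write $P(x)=(x-u)P_1(x)$. This open set is the complement in $(\CC^*)^4\times\CC^5$ of the two hypersurfaces $\tilde P(u)=0$ and $\Res(P_1,\tilde P)=0$, which are distinct, reduced and irreducible. So the winding numbers of
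\[
u,\quad c_1,\quad c_2,\quad c_3,\quad\tilde P(u),\quad\rho
\]
identify its first homology with $\ZZ^6$. Let $e_0,\dots,e_5$ be the corresponding basis. Since $\tilde P(u)=u^{4-j}\tilde F_j$, the meridians of the divisors $\{c_j=v=0\}$ and $\{c_j=u=0\}$ of $Y$ are
\[
e_j\qquad\text{and}\qquad e_0+e_j+(4-j)e_4\qquad(j=1,2,3).
\]
They generate the span of $e_0,\dots,e_4$. Thus $\rho$ induces an isomorphism $\pi_1(Y)\to\pi_1(\CC^*)$.

By weighted homogeneity, $\rho:Y\to\CC^*$ is a submersion and a fiber bundle. Its fiber $Y_1=Y\cap\{\rho=1\}$ is therefore connected and simply connected.

\smallskip
\emph{Step 4: dividing by $\iota$.} Let $\CC^5$ and $\CC^4$ be the $+1$ and $-1$ eigenspaces of $\iota$. Substitute
\[
\xi=\xi_0+a\xi_1+b\xi_2,\qquad a,b\in\CC,\quad\xi_0\in\CC^5,\quad\xi_1,\xi_2\in\CC^4.
\]
Give $a,b$ weight $1$, and give each coordinate of $\xi_1,\xi_2$ weight one less than the corresponding coordinate of $\CC^4$. Changing the sign of $(a,b)$ replaces $\xi$ by $\iota\xi$. So $c$, $\rho$ and the coefficients of $\Theta$ can be written as weighted homogeneous polynomials in
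\[
y=(a^2,ab,b^2,\xi_0,\xi_1,\xi_2)\in\CC^{16}.
\]
Put $E=y_1y_3-y_2^2$. It is irreducible and does not divide $\rho$, which gives (a).

Let $\hat X$ be the set of $(a,b,\xi_0,\xi_1,\xi_2)$ with $\rho(\xi)=1$. Since $\rho$ vanishes on $\CC^5$, we have $(a,b)\ne0$ on $\hat X$. So $\hat X\to X$ is an unramified double cover, and $\hat X$ is an affine bundle over $\{\rho=1\}\times(\CC^2\setminus\{0\})$. The independence of the differentials follows from Steps 1--3, because $\xi$ is a submersion where $(a,b)\neq0$.

For each $(y,u,v)\in R$, exactly one of the two lifts of $y$ to $\hat X$ has $(\xi,u,v)\in Z$. This identifies $R$ with an affine bundle over $Y_1\times(\CC^2\setminus\{0\})$, proving (c).

It also gives a finite surjection $R\to\hat X$, which lifts to a surjection onto the universal cover of $\hat X$. Some fiber of $R\to\hat X$ is a single point: take $c\neq0$, make $P$ a fourth power, choose $\tilde p$ generic, and rescale so that $\rho=1$. So $\hat X$ is simply connected, proving (b).
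\end{proof}

\section{A Fatou set with finite homology}\label{SEC:EXAMPLE}

Our map will be $f=\alpha\circ\sigma_q\circ\phi$, where $\sigma_q(x)=(x_1^q,\dots,x_k^q)$ and $q$ is large. The Fatou set of $f$ will consist of a slight perturbation of $\phi^{-1}(\DD^k)$, together with small simply connected pieces. High powers are used to prescribe the shape of filled Julia sets in one variable in \cite{Lin}.

\subsection{Analytic polyhedra}

Call a holomorphic map $\chi$ to $\CC^n$ \emph{transverse} if $\chi^{-1}(\cD^n)$ is compact and, at each of its points, the differentials $d\chi_i$ with $|\chi_i|=1$ are linearly independent. We call $\chi^{-1}(\DD^n)$ its \emph{polyhedron}.

We will repeatedly use Ehresmann's theorem for manifolds with corners. In a smooth one-parameter family of transverse maps, whose closed polyhedra stay locally in a compact set, all the polyhedra are diffeomorphic. If the family is obtained by increasing the radii of the polydisc, the inclusions are homotopy equivalences.

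With the notation of Proposition \ref{PROP:MODEL} and $\tau=(u,v)$, put
\[
\Phi(y,\tau)=\big((uv-c(y))^2,\ \Theta(y,u,v)\big),\qquad\ell(\tau)=\Phi(0,\tau)=(u^2v^2,\ u^4+v^4).
\]
Let $M=256^{16}$ and $k=16+2M$. Write points of $\CC^k$ as $w=(y,w^1,\dots,w^M)$, where each $w^j\in\CC^2$ has weight $12$. Define weighted homogeneous maps
\[
\kappa_j(y,w^1,\dots,\tau,\dots,w^M)=(y,w^1,\dots,\Phi(y,\tau),\dots,w^M),
\]
with $\tau$ in the $j$-th place. Each $\kappa_j$ vanishes only at $0$.

\begin{lem}\label{LEM:BETA}
There is a polynomial map $\beta=\beta_e+(\text{terms of lower weight})$ of $\CC^k$, where all coordinates of $\beta_e$ have the same weight $e$ and $\beta_e^{-1}(0)=\{0\}$, with the following property. The maps $\beta$ and $\beta\circ\kappa_j$ are transverse, and their polyhedra are homotopy equivalent to $X$ and $R$ respectively.
\end{lem}

\begin{proof}
By Proposition \ref{PROP:MODEL}(a), there are weighted homogeneous $\nu_1(y),\dots,\nu_{14}(y)$ whose only common zero with $E$ and $\rho$ is $0$. The map $\nu$ is proper on $X$ and on $R$.

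For each non-empty set $I$ of indices, the critical values of $(\nu_i)_{i\in I}$ on $X$ and on $R$ lie in the zero set of a non-zero polynomial. Fix rationally independent numbers $a_i>0$. For $r\ge r_0$, a single monomial of each such polynomial dominates on the torus with radii $r^{a_i}$. So $(\nu_i/r^{a_i})_i$ is transverse on $X$ and on $R$ for all $r\ge r_0$. Its polyhedra exhaust $X$ and $R$, so for $r=r_0$ they are homotopy equivalent to $X$ and $R$.

Now adjoin the functions $E/\eta$, $(\rho-1)/\eta$ and the coordinates of all the $w^j/\eta$. The equations of $X$ are independent, so for small $\eta$ we get a transverse map of $\CC^k$. Its polyhedron is the product of the one in $X$ with a polydisc. Composing with $\kappa_j$ replaces two of the inequalities by $|uv-c|<\sqrt\eta$ and $|\Theta|<\eta$, so the same holds with $R$ in place of $X$.

Finally, raise the coordinates to powers so that they all have the same top weight. This changes neither the polyhedra nor transversality.
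\end{proof}

\subsection{The maps $\phi$ and $\alpha$}

On $\PP^1$, the map $\ell$ is $z\mapsto z^2/(z^4+1)$. Its critical values are $0,\pm\frac12$, and it has four simple poles. Both $\{0,\pm\frac12,\infty\}$ and the set of poles are M\"obius equivalent to $S=\{0,\infty,1,-1\}$. Choose linear maps $A_1,A_2$ of $\CC^2$ such that $A_1$ takes the first set to $S$, with $\infty\mapsto1$, and $A_2$ takes $S$ to the set of poles. Then $\Lambda=A_1\circ\ell\circ A_2$ satisfies the following on $\PP^1$:
\begin{equation}\label{EQ:LAMBDA}
\text{its critical values lie in $S$,}\qquad\Lambda(S)=\{1\},\qquad\text{$1$ is not critical.}
\end{equation}
For a map $\chi$ of $\CC^2$, we write $\chi^\oplus$ for the map applying $\chi$ to each consecutive pair of coordinates.

\begin{prop}\label{PROP:STATIC}
There are polynomial endomorphisms $\phi,\alpha$ of $\PP^k$ such that $\phi$ and $\psi=\phi\circ\alpha$ have the following properties.
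\begin{enumerate}
\item[(a)] Both are transverse. One component of $\phi^{-1}(\DD^k)$ has fundamental group $\ZZ/2$. Its other components, and all components of $\psi^{-1}(\DD^k)$, are simply connected.
\item[(b)] We have $\psi(0)=0$, and the entries of $D\psi-I$ have modulus at most $1/(100k)$ on $3\cD^k$. The compact set $\Sigma=\psi^{-1}(2\cD^k)\setminus3\DD^k$ lies in $(\CC^*)^k$.
\item[(c)] The map $\psi^\tp$ is a constant multiple of $(\Lambda^n)^\oplus$ for some $n\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a map $g$ that resembles some $\kappa_j$ at each of its zeros.} Let $H=A_2\circ\Lambda^3$, which has degree $64$, and let $b_*$ be a regular value of $H$. On $\CC^{16}$ put $g_0=(\ell\circ H)^\oplus-y_*$, with $y_*$ a regular value of $(\ell\circ H)^\oplus$. Then $g_0$ has exactly $M$ zeros $s_1,\dots,s_M$, all simple. Let $g_{0,j}$ be its Taylor polynomial of degree $4$ at $s_j$. Define
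\begin{gather*}
g(s,t^1,\dots,t^M)=\big(g_0(s),g_1(s,t^1),\dots,g_M(s,t^M)\big),\\
g_j(s,t)=\Phi\big(g_{0,j}(s),H(t)-b_*\big)+\Gamma_j(s-s_j).
\end{gather*}
Here $\Gamma_j:\CC^{16}\to\CC^2$ is homogeneous of degree $13$. We choose it generically, so that $0$ is a regular value of $g_j(s_i,\cdot)$ for every $i\ne j$.

The terms of $g_j$ that involve $s$ have degree at most $48+3\cdot64<256$. So $g$ is a polynomial endomorphism, with $g^\tp=(A_1^{-1}\circ\Lambda^4)^\oplus$.

At a zero of $g$ we have $s=s_j$ for some $j$, and then $H(t^j)=b_*$. The functions
\[
y=g_0(s),\qquad\tau=H(t^j)-b_*,\qquad w^i=g_i(s,t^i)\quad(i\ne j)
\]
are local coordinates there. In these coordinates $g_{0,j}(s)=y+O(\|y\|^5)$, and the weights of $y$ lie between $1$ and $4$. Hence
\begin{equation}\label{EQ:GERM}
g=\kappa_j+(\text{terms of higher weight}).
\end{equation}

\smallskip
\emph{Step 2: general position.} We use the following fact. Fix a top part of degree $D$, an $r$-jet at $0$ with $r\le D-2$, a finite set $A\subset\CC^k$ and an algebraic hypersurface. Then, for a generic polynomial map $\chi$ with this top part and this jet, each point of $\chi^{-1}(A)\setminus\{0\}$ is a regular point and lies off the hypersurface.

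Indeed, at any $x\ne0$ the free terms of degree $r+1$ can produce any value. So the pairs $(\chi,x)$ with $x\neq0$ and $\chi(x)\in A$ form a smooth variety of the same dimension as the space of maps. The pairs with $x$ on the hypersurface have smaller dimension. Sard's theorem gives the fact.

Choose $\phi_0$ with top part $(\Lambda^m\circ A_1)^\oplus$, where $4^m\ge e+2$, and with
\[
\phi_0(w)=\beta_e(w)+O(\|w\|^{e+1}).
\]
We take it generic, so that its zeros other than $0$ are simple and are regular values of $g$. The multiplicity of the zero at $0$ is that of $\beta_e$, which is at most $e^k$. So other zeros exist, and $\phi_0\circ g$ has a simple zero $b$.

Next choose $h$ with top part $\Lambda^\oplus$, with $h(0)=b$ and $Dh(0)=D(\phi_0\circ g)(b)^{-1}$. We take it generic, so that the zeros of $\phi_0\circ g\circ h$ other than $0$ are regular points of $h$ and lie in $(\CC^*)^k$.

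\smallskip
\emph{Step 3: unfolding.} Let $\delta_\eps$ be the weighted dilation of $\CC^k$, and put
\[
\phi_\eps=\eps^{-e}(\phi_0-\beta_e)+\beta\circ\delta_\eps^{-1},\qquad\psi_\eps=\phi_\eps\circ g\circ h.
\]
As $\eps\to0$, the polynomials $\eps^e\phi_\eps$ tend to $\phi_0$ and keep the same top part. So $\phi_\eps^{-1}(2\cD^k)$ shrinks to the zeros of $\phi_0$, and $\psi_\eps^{-1}(2\cD^k)$ shrinks to those of $\phi_0\circ g\circ h$. Near a simple zero, the map is univalent and contributes one polydisc to the polyhedron.

Consider the zero $0$ of $\phi_0$. We have $\phi_\eps\circ\delta_\eps\to\beta$ locally uniformly. In terms of a weighted norm $|w|$,
\[
\|\eps^e\phi_\eps(w)\|\ge c'|w|^e-C\eps|w|^{e-1}\qquad\text{for }\eps\le|w|\le r_1,
\]
with positive constants $c',C,r_1$ independent of $\eps$. So the part of $\phi_\eps^{-1}(2\cD^k)$ near $0$ stays bounded after rescaling by $\delta_\eps^{-1}$. For small $\eps$, then, $\phi_\eps$ is transverse there, and contributes a copy of the polyhedron of $\beta$.

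Each remaining zero of $\phi_0\circ g\circ h$ is a regular point of $h$ that is mapped to a zero of $g$. By \eqref{EQ:GERM}, the same argument applies there with limit $\beta\circ\kappa_j$. Lemma \ref{LEM:BETA} now gives (a) for $\phi_\eps$ and $\psi_\eps$.

Let $x_\eps\to0$ be the zero of $\psi_\eps$ near $0$. Put
\[
\phi=\phi_\eps,\qquad\alpha(x)=g(h(x_\eps+\eps^ex)).
\]
This affine change of variable preserves (a). As $\eps\to0$, the map $\psi$ tends locally uniformly to the identity. The pieces of $\psi_\eps^{-1}(2\cD^k)$ away from $0$ shrink to points of $(\CC^*)^k$. So (b) holds for small $\eps$. Composing the top parts gives (c), with $n=m+5$.
\end{proof}

\subsection{Escaping points}

\begin{lem}\label{LEM:ESCAPE}
Let $F$ be a polynomial endomorphism of $\PP^k$ with $F^\tp=\hat\lambda^\oplus$. Suppose that $\hat\lambda$ lifts a postcritically finite rational map $\lambda$ with no periodic critical point. Then every point of $U(F)$ lies in $\CC^k$ and has bounded orbit.
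\end{lem}

\begin{proof}
Let $d$ be the degree of $F$, and write $x=(t^1,\dots,t^{k/2})$ with $t^j\in\CC^2$. If the lemma fails, there is a ball $V\subset U(F)\cap\CC^k$ on which $\|F^n\|\ge e^{bd^n}$ for some $b>0$ and all large $n$.

We first find a pair of coordinates comparable to the whole. Fix $\theta\in(1-1/d,1)$ and put $m_j(x)=\max(\|t^j\|,\|x\|^\theta)$. The lower-degree terms of $F$ are $O(\|x\|^{d-1})=o(m_j^d)$, so $m_j(F(x))\asymp m_j(x)^d$ for large $x$. Hence, on $V$,
\[
\log m_j\circ F^n=d^nG_j+O(1),\qquad\log\|F^n\|=d^n\max_jG_j+O(1),
\]
with the $G_j$ continuous. Shrink $V$ so that one index $j$ attains the maximum throughout. Then $\|t^j\|\asymp\|x\|$ along the orbits of $V$ for large $n$.

Put $\pi(x)=[t^j]\in\PP^1$ and $a_n=\pi\circ F^n$. For large $n$, the maps $a_n$ are equicontinuous on $V$, and
\begin{equation}\label{EQ:PSEUDO}
\dist(a_{n+1},\lambda\circ a_n)\le Ce^{-bd^n}.
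\end{equation}
We will obtain incompatible upper and lower bounds for their derivatives.

The map $\lambda$ expands an orbifold metric on the whole sphere \cite[\S19]{M}. So there are $\eta>0$ and $\vartheta<1$ such that every connected set $A$ with $\diam\lambda^m(A)<2\eta$ has $\diam A=O(\vartheta^m)$. Shrink $V$ so that $\diam a_n(V)<\eta$ for all large $n$.

Take $m=\lfloor b'd^n\rfloor$, with $b'>0$ small. Since $\lambda$ is Lipschitz, \eqref{EQ:PSEUDO} shows that $\dist(a_{n+m},\lambda^m\circ a_n)\to0$. Therefore $\diam a_n(V)=O(\vartheta^m)$. By Cauchy's estimates on a smaller ball $V'$, there is $b''>0$ with
\begin{equation}\label{EQ:UPPER}
\|Da_n\|\le e^{-b''d^n}\quad\text{on $V'$, for all large $n$.}
\end{equation}

On the other hand, $F^n(B)\supset B$ for a large ball $B$, so $\sup_B|\det DF^n|\ge1$. This determinant is a polynomial of degree less than $kd^n$. The Bernstein--Walsh inequality gives points $x_n\in V'$ with $|\det DF^n(x_n)|\ge e^{-O(d^n)}$. Since $F^n$ and $DF^n$ are $e^{O(d^n)}$ on $V'$, there is $C_1$ with
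\[
\|DF^n(x_n)^{-1}\|\le e^{C_1d^n},\qquad\|F^n(x_n)\|\le e^{C_1d^n}.
\]
Fix $s$ with $b''d^s>2C_1$. The set of limit points of $a_n(x_n)$ is forward invariant under $\lambda$, by \eqref{EQ:PSEUDO} and because $\diam a_n(V)\to0$. It cannot lie in the finite critical set of $\lambda^s$, for it would then contain a periodic point, and $\lambda$ would have a periodic critical point. So $|(\lambda^s)'(a_n(x_n))|$ is bounded below along a subsequence.

As $x\to\infty$ with $\|t^j\|\asymp\|x\|$, we have
\[
D(\pi\circ F^s)(x)=D(\lambda^s\circ\pi)(x)+o(1/\|x\|),\qquad\|D\pi(x)\|\asymp1/\|x\|.
\]
Along the subsequence, the chain rule gives $\|Da_{n+s}(x_n)\|\ge c'e^{-2C_1d^n}$ with $c'>0$. This contradicts \eqref{EQ:UPPER}.
\end{proof}

\subsection{Bounded orbits}

\begin{proof}[Proof of Theorem \ref{THM:EXAMPLE}]
Take $\phi,\alpha,\psi$ from Proposition \ref{PROP:STATIC}, and put
\[
f=\alpha\circ\sigma_q\circ\phi,\qquad\tilde f=\psi\circ\sigma_q.
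\]
Then $\phi\circ f=\tilde f\circ\phi$, so \eqref{EQ:SEMI} applies. We describe $U(\tilde f)$ for large $q$.

For $\delta\in(0,\frac1{100})$, call a non-zero covector $\omega=\sum\omega_i\,dx_i$ at $x$ \emph{peripheral} if $|\omega_i|\le\delta\|\omega\|$ whenever $|x_i|<1-\delta$. We fix $\delta$ so small that, for each $\chi\in\{{\rm id},\phi,\psi\}$,
\begin{equation}\label{EQ:SLACK}
\|\chi^*\omega\|\ge\delta\|\omega\|\quad\text{for peripheral $\omega$ at points of }(1+\delta)\cD^k.
\end{equation}
This is possible, since a limit of counterexamples as $\delta\to0$ would contradict transversality. It follows that $\chi/r$ is transverse for $|r-1|\le\delta$. It also follows that $\chi$ has no critical value in
\[
\mathcal N=\{x:1-\delta<|x_i|<1+\delta\text{ for all }i\}.
\]

By Proposition \ref{PROP:STATIC}(b), the set $\Sigma\cup\psi^{-1}(\mathcal N)$ is relatively compact in $(\CC^*)^k$. For large $q$, therefore,
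\begin{equation}\label{EQ:ROOTS}
\sigma_q^{-1}\big(\Sigma\cup\psi^{-1}(\mathcal N)\big)\subset\mathcal N.
\end{equation}
For large $q$ we also have $\|\tilde f(x)\|\ge2\|x\|$ when $\|x\|\ge1+\delta$, and $\|\tilde f(x)\|\le\|x\|/2$ when $\|x\|\le1-\delta$. The polydisc $Q=\sigma_q^{-1}(3\DD^k)$ lies in $(1+\delta)\DD^k$. On $Q$ we interpolate between $\sigma_q$ and $\tilde f$ by
\[
f_\theta=\psi_\theta\circ\sigma_q,\qquad\psi_\theta=(1-\theta)\,{\rm id}+\theta\psi,\qquad0\le\theta\le1.
\]

\smallskip
\emph{Step 1: expansion.} We claim that, for large $q$, the maps $\tilde f$ and $f_\theta$ pull back any peripheral covector $\omega$ at a point of $(1+\delta)\cD^k$ to a peripheral covector of at least twice the norm. Let $x$ be the preimage point and $y=\sigma_q(x)$. Pulling back by $\sigma_q$ multiplies the $i$-th coefficient by $qx_i^{q-1}$.

Suppose first that $y\in\Sigma$. Then $x\in\mathcal N$, where every non-zero covector is peripheral. All the multipliers have modulus at least a constant times $q$, so \eqref{EQ:SLACK} gives the claim.

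Otherwise $y\in3\DD^k$. The norm of $\omega$ is attained at an index $j$ where $\psi_\theta(y)$ has a coordinate of modulus at least $1-\delta$. Hence $|y_j|\ge\frac12$. The $j$-th coefficient of $\psi_\theta^*\omega$ has modulus at least $0.99\|\omega\|$, and none exceeds $1.01\|\omega\|$. The $j$-th multiplier has modulus at least $q/3$, while those with $|x_i|<1-\delta$ have modulus at most $q(1-\delta)^{q-1}$. The claim follows.

\smallskip
\emph{Step 2: $U(\tilde f)$ is the basin of $0$.} By Proposition \ref{PROP:STATIC}(c), $\tilde f^\tp=\hat\lambda^\oplus$, where $\hat\lambda$ lifts $\lambda(z)=\Lambda^n(z^q)$. The three properties \eqref{EQ:LAMBDA} hold for $\lambda$ too. So $\lambda$ is postcritically finite, and its only periodic postcritical point is the non-critical point $1$. By Lemma \ref{LEM:ESCAPE}, Fatou points have bounded orbits.

A bounded orbit stays in $(1+\delta)\DD^k$. If it never enters $(1-\delta)\DD^k$, then each of its points carries a peripheral covector. By Step 1, $\|D\tilde f^n\|$ then grows exponentially at its initial point, which therefore lies in $J(\tilde f)$. So $U(\tilde f)$ is the basin of $0$.

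\smallskip
\emph{Step 3: the immediate basin.} Let $V_n^\theta$ be the set where $f_\theta^n$ is defined and takes a value in $(1-\delta)\DD^k$. Put $V_n=V_n^1$ and $\Omega_0=\bigcup V_n$. This union is increasing, and
\[
V_0=(1-\delta)\DD^k\subset\Omega_0\subset(1+\delta)\DD^k.
\]
For $\chi\in\{{\rm id},\phi,\psi\}$, the maps $(1-\delta)^{-1}f_\theta^n\circ\chi$ are transverse for all $\theta$. Compactness holds because $\|f_\theta(x)\|\le1+\delta$ forces $\|x\|^q\le2$. Independence of the differentials follows from Step 1 and \eqref{EQ:SLACK}, since a non-zero combination of the $dx_i$ with $|x_i|=1-\delta$ is peripheral.

The set $V_n^0$ is a polydisc with radius in $[1-\delta,1)$. Therefore $\chi^{-1}(V_n)$ is diffeomorphic to $\chi^{-1}(\DD^k)$ for every $n$. Passing to the union, $\Omega_0$ is connected and simply connected, and the components of $\psi^{-1}(\Omega_0)$ are simply connected.

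The inclusion $\phi^{-1}(V_0)\subset\phi^{-1}((1+\delta)\DD^k)$ is a homotopy equivalence. So $\phi^{-1}(V_0)\subset\phi^{-1}(V_n)$ is injective on components and on fundamental groups. These two sets are diffeomorphic, with finitely many components and finite fundamental groups, so it is bijective on both. Hence one component of $\phi^{-1}(\Omega_0)$ has fundamental group $\ZZ/2$, and the others are simply connected.

\smallskip
\emph{Step 4: the other components.} We have a disjoint union of open sets
\[
\tilde f^{-1}(\Omega_0)=\Omega_0\sqcup\sigma_q^{-1}\big(\Sigma\cap\psi^{-1}(\Omega_0)\big).
\]
So $\Omega_0$ is a component of $\tilde f^{-n}(\Omega_0)$ for every $n$, and hence is a Fatou component. We show that every other component $D$ of $U(\tilde f)$ is simply connected and lies in $\mathcal N$, by induction on the time it takes to reach $\Omega_0$.

The set $\sigma_q(D)$ is a component of $\psi^{-1}(\tilde f(D))$. If $\tilde f(D)=\Omega_0$, it lies in $\Sigma$, and is simply connected by Step 3. If not, it lies in $\psi^{-1}(\mathcal N)$, and is simply connected by induction because $\psi$ is unramified over $\mathcal N$. In both cases $\sigma_q$ is unramified over it. So $D$ is simply connected, and $D\subset\mathcal N$ by \eqref{EQ:ROOTS}.

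Since $\phi$ is unramified over $\mathcal N$, the components of $\phi^{-1}(D)$ are simply connected as well. By \eqref{EQ:SEMI} and Step 3, the components of $U(f)$ are as stated in the theorem. Finally,
\[
f^{n+1}=\alpha\circ\sigma_q\circ\tilde f^n\circ\phi,
\]
so $U(f)$ is the basin of the superattracting fixed point $\alpha(0)$.
\end{proof}

\section{Further questions}\label{SEC:QUESTIONS}

Our construction has $k=16+2^{129}$, and we have made no effort to reduce it. In dimension two, Theorem \ref{THM:SKEW} settles only the case of skew products.

\begin{question}
Does \eqref{D} hold for every endomorphism of $\PP^2$? What is the least dimension in which it fails?
\end{question}

In our example every Fatou point has bounded orbit in $\CC^k$, so all linking numbers vanish. The example thus shows that linking numbers do not detect every non-trivial class, but it leaves the following open.

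\begin{question}
If some loop in $U(f)$ has non-zero linking number with $T$, must $H_1(U(f))$ be infinitely generated?
\end{question}

\end{document}
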